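\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{The least volume of a pseudo-hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group that acts cocompactly on a spacelike $p$-manifold in the
pseudo-hyperbolic space $\HH^{p,q}$ also acts properly on its polar domain. We
find the optimal lower bound for the volume of the quotient, in terms of the
Euler characteristic, in two families of signatures. For $p=2$ and every $q$,
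the Fuchsian groups are the only minimizers among maximal representations in
$\SO_0(2,q+1)$. This was known for $q=1$. For $q=1$ and every even $p\ge4$, the
optimal constant is half of the Fuchsian one. We also prove, in every
signature, that bending a Fuchsian group increases the volume. The proofs adapt
Kuperberg's method of estimating a polar volume by a join of spacelike and
timelike manifolds.
\end{abstract}

Let $V$ be a real vector space with an inner product of signature $(p,q+1)$,
where $p\ge2$ and $q\ge1$. The hyperboloid
$$H=\{z\in V\mid \ip{z,z}=-1\}$$
has signature $(p,q)$ and doubly covers $\HH^{p,q}$. A \emph{Cauchy manifold} is
a connected spacelike $p$-manifold $S\subset H$, together with a group $\Gamma$
of isometries of $V$ that acts on $S$ freely, properly and cocompactly. Let
$\Lambda$ be the set of null rays at which $S$ accumulates. The \emph{polar
domain} of $S$ and its quotient are
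$$\Omega=\{z\in H\mid \ip{z,\xi}<0\text{ for all }\xi\in\Lambda\},
\qquad M=\Omega/\Gamma .$$

When $q=1$, these quotients are the maximal globally hyperbolic Cauchy-compact
(MGHC) anti-de Sitter spacetimes \cite{Barbot}. When $p=2$, the groups come from
maximal representations of surface groups \cite{CTT}. In general they are the
subject of higher-dimensional Teichm\"uller theory \cite{DGK,BK}.

The group is \emph{Fuchsian} if $S$ can be taken totally geodesic. Then $\Omega$
consists of the points $ax+u$ with $x\in S$, $u\perp S$ and $a>0$. The pair
$(a,u)$ ranges over a unit $q$-hemisphere $\Sigma^q_+$, and
\begin{equation}\label{e:fuchsian}
\Vol M=v_{p,q}\Vol(S/\Gamma),\qquad v_{p,q}=\int_{\Sigma^q_+}a^p .
\end{equation}
Barbot et al.\ \cite{Questions} asked whether this is the least possible volume
when $(p,q)=(2,1)$. Mondello and Tholozan \cite{MT} recently showed that it is.

\begin{theorem}[Mondello, Tholozan]\label{th:mt}
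If $(p,q)=(2,1)$ and $\chi=\chi(S/\Gamma)<0$, then $\Vol M\ge\pi^2|\chi|$, with
equality only in the Fuchsian case.
\end{theorem}

They also posed the following two problems.

\begin{conjecture}[Mondello, Tholozan]\label{c:mt}
If $q=1$ and $S/\Gamma$ is homeomorphic to a closed hyperbolic manifold $X$,
then $\Vol M\ge v_{p,1}\Vol X$, with equality only in the Fuchsian case.
\end{conjecture}

(The constant printed in \cite{MT} is $v_{2,1}=\pi/2$. We use the Fuchsian
constant in each dimension, as the equality clause requires.)

\begin{question}[Mondello, Tholozan]\label{q:mt}
Given a closed manifold $C$, what is the infimum of the volumes of MGHC anti-de
Sitter spacetimes homeomorphic to $C\times\R$?
\end{question}

The proof of Theorem~\ref{th:mt} uses a foliation by surfaces of constant mean
curvature, which is special to codimension one. Volumes in higher codimension
have been studied by Mazzoli and Viaggi \cite{MV} and by Lemistre
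\cite{Lemistre}, but to our knowledge the minimum was not known for any
$q\ge2$. Our first result determines it for surfaces. Let $\beta_k$ be the
volume of the unit ball in $\R^k$.

\begin{theorem}\label{th:surface}
Let $q\ge1$, and let $\Gamma$ be given by a maximal representation in
$\SO_0(2,q+1)$ of a closed oriented surface of Euler characteristic $\chi<0$.
Then
$$\Vol M\ge\pi\beta_{q+1}|\chi|,$$
with equality if and only if $\Gamma$ is Fuchsian.
\end{theorem}

Our second result gives the optimal bound of this type for anti-de Sitter
spacetimes in every higher odd dimension. Let $\sigma_p$ be the area of the unit
$p$-sphere.

\begin{theorem}\label{th:half}
If $q=1$ and $p$ is even, then
$$\Vol M\ge\tfrac14v_{p,1}\sigma_p\,|\chi(S/\Gamma)| .$$
For each even $p\ge4$, equality is attained with $S/\Gamma$ any product of two
closed hyperbolic manifolds of positive even dimensions adding up to $p$.
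\end{theorem}

This answers Question~\ref{q:mt} for such products. A closed hyperbolic
$p$-manifold with $p$ even has volume $\frac12\sigma_p|\chi|$, so the theorem
also gives Conjecture~\ref{c:mt} up to a factor of 2 for all even $p$. The first
few optimal bounds are
$$\begin{array}{c|ccccc}
(p,q)&(2,1)&(2,2)&(2,3)&(4,1)\\ \hline
\text{least volume}/|\chi|&\pi^2&4\pi^2/3&\pi^3/2&\pi^3/4\\
\text{Fuchsian volume}/|\chi|&\pi^2&4\pi^2/3&\pi^3/2&\pi^3/2
\end{array}$$

We do not prove Conjecture~\ref{c:mt} in general. We do prove it, in every
dimension and codimension, for the standard deformations of a hyperbolic
manifold.

\begin{theorem}\label{th:bend}
Let $p\ge2$ and $q\ge1$. If $S/\Gamma$ is obtained by bending a closed
hyperbolic $p$-manifold $X$ along disjoint closed totally geodesic
hypersurfaces, then
$$\Vol M\ge v_{p,q}\Vol X,$$
with equality if and only if every bending angle is zero.
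\end{theorem}

\section{A reformulation}

The idea comes from Kuperberg's work on the Mahler volume \cite{K99}. He joins a
spacelike \emph{neck} to a timelike one, computes the volume of the join as an
integral of wedge products, and uses a degree argument to see that the join
covers almost every point of its image once. In \cite{K08} he compares that
integral with a topological one.

We will join $S$ to its timelike normal necks. The signed volume of this join is
a characteristic number. Unlike Kuperberg's join, ours folds over itself, and
the three proofs are three ways to control the folds.

\subsection{Height functions}

Write points of $V$ as $(y,w)\in\R^p\times\R^{q+1}$. The map
$(y,w)\mapsto(y,|w|)$ sends $H$ to hyperbolic space $\HH^p$ and does not shorten
spacelike curves. Since $S$ is complete, the map restricts to a covering on $S$,
and hence to a homeomorphism. Thus $S$ is a closed copy of $\R^p$. It is also
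acausal, meaning that $\ip{x,y}<-1$ for distinct $x,y\in S$. See
\cite[Section 3]{CTT} or \cite{BK} for these standard facts.

Each $z\in H$ defines a \emph{height function} on $S$,
$$f_z(x)=-\ip{z,x}.$$
If $z\in\Omega$, then $f_z$ tends to $+\infty$ at infinity, locally uniformly in
$z$. It follows that $\Gamma$ acts properly on $\Omega$. The action is free
because $\Gamma$ has no torsion. If $\ip{z,\xi}>0$ for some $\xi\in\Lambda$,
then $f_z$ is unbounded below. All remaining $z$ lie on the boundary of a convex
cone and form a null set.

Let $g$ and $\II$ be the metric and the second fundamental form of $S$. At
$x\in S$, decompose $z=f_z(x)x+z^T+z^N$ into radial, tangent and normal parts.
For a normal vector $u$, put $|u|^2=-\ip{u,u}$. Then $\nabla f_z=-z^T$, and
\begin{align}
|\nabla f_z|^2&=f_z^2-1+|z^N|^2,\label{e:grad}\\
\Hess f_z&=f_z\,g-\ip{z,\II}.\label{e:hess}
\end{align}
In particular, every critical value of $f_z$ lies in $[-1,1]$.

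\subsection{The join and its signed volume}

The orthogonal complement of $T_xS$ in $V$ is a timelike $(q+1)$-plane. It meets
$H$ in a round $q$-sphere through $x$, which is a flat timelike neck in the
sense of \cite{K99}. Joining $x$ to the equator of this neck gives a hemisphere.
The \emph{join} is the union of these hemispheres:
$$J=\{(x,z)\mid x\in S,\ z=ax+u\in H,\ u\text{ normal to }S\text{ at }x,\ a>0\}.$$
Equivalently, $(x,z)\in J$ when $x$ is a critical point of $f_z$ with positive
critical value.

Put $B_u=\ip{u,\II}$. At a point of $J$, the space $T_zH$ is the orthogonal sum
of $T_xS$ and the tangent space of the neck. The derivative of the projection
$J\to H$ is block triangular for this splitting. Its neck block is the identity,
and differentiating $z\perp T_xS$ shows that its tangent block is $\Hess f_z$.
So its Jacobian is
\begin{equation}\label{e:jac}
\det\Hess f_z=\det(a-B_u),
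\end{equation}
relative to the volume of $S$ and the round measure on $\Sigma^q_+$.

\begin{proposition}\label{p:gb}
If $p$ is even and $S$ is of class $C^{1,1}$, then the signed volume of the join
is
$$\int_{S/\Gamma}\int_{\Sigma^q_+}\det(a-B_u)
=(-1)^{p/2}\,\tfrac12v_{p,q}\sigma_p\,\chi(S/\Gamma).$$
\end{proposition}

\begin{proof}
Suppose first that $S$ is smooth. Let $A^0=I$ and $A^j=-B_{e_j}$, where
$e_1,\dots,e_q$ is an orthonormal normal frame. Since $p$ is even,
$\det(\sum t_jA^j)$ is an even homogeneous polynomial in $t\in\R^{q+1}$. Its
integral over a hemisphere is therefore a constant multiple of its Gaussian
mean. Expand the determinant and apply Wick's formula. The result is a constant
multiple of the Chern--Gauss--Bonnet polynomial of the tensor
$$R_{iklm}=\sum_{j=0}^q\bigl(A^j_{il}A^j_{km}-A^j_{im}A^j_{kl}\bigr),$$
exactly as in the Euclidean calculation \cite{Allendoerfer}.

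By the Gauss equation, $R$ is minus the curvature tensor of $S$. So the inner
integral is a universal multiple of the Euler density. When $\II=0$, the inner
integral is $v_{p,q}$ and the Euler density is $(-1)^{p/2}2/\sigma_p$. This
fixes the constant.

In the $C^{1,1}$ case, approximate $S$ equivariantly in $C^1$ by smooth
manifolds whose second derivatives stay bounded and converge almost everywhere.
Then apply dominated convergence.
\end{proof}

When $p=2$ we have $v_{2,q}=\beta_{q+1}/2$, and the signed volume is
$\pi\beta_{q+1}|\chi|$.

\section{Proofs of the Euler characteristic bounds}

\subsection{Dimension $2+q$}

Collier, Tholozan and Toulisse \cite{CTT} proved that a maximal representation
preserves a unique complete spacelike surface in $\HH^{2,q}$ with zero mean
curvature, and acts on it freely, properly and cocompactly. Let $S$ be a lift of
this surface to $H$. Multiplying the representation by a sign character, which
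does not change its action on $\HH^{2,q}$, we may assume that $\Gamma$ preserves
$S$. By \eqref{e:hess},
\begin{equation}\label{e:lap}
\Delta f_z=2f_z .
\end{equation}
If $\II\equiv0$, then \eqref{e:fuchsian} gives equality in
Theorem~\ref{th:surface}. We assume that $\II\not\equiv0$ and prove strict
inequality.

The functions $f_z$ need not be proper, so we need a substitute for compactness.

\begin{lemma}\label{l:ps}
For almost every $z\in H$, the function $|f_z|+|\nabla f_z|$ is proper on $S$.
\end{lemma}

\begin{proof}
Each $B_{e_j}$ is traceless, so the curvature $K=-1-\sum_j\det B_{e_j}$ satisfies
$K\ge-1$ and $K\not\equiv-1$. Write $g=e^{2\phi}g_0$ with $g_0$ hyperbolic. Then
$\Delta_0\phi\le e^{2\phi}-1$ on the closed surface $S/\Gamma$. Evaluating at a
minimum gives $\phi\ge0$, and the strong maximum principle gives $\phi>0$. Hence
the distances satisfy $d\ge\lambda d_0$ for some $\lambda>1$. (This
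Ahlfors--Schwarz argument also appears in \cite{CTT,MT}.)

Fix $o\in S$. Away from $o$ we have $f_o>1$, and by \eqref{e:grad} the gradient
of $\operatorname{arccosh}f_o$ has length at least 1. Following the gradient
down to $o$ gives $f_o(x)\ge\cosh d(o,x)$. Let $\|\cdot\|$ be a Euclidean norm
on $V$. Then
$$\|\gamma o\|\ge c\,f_o(\gamma o)\ge c\cosh\bigl(\lambda d_0(o,\gamma o)\bigr)$$
for some $c>0$. An orbit in the hyperbolic plane has $O(e^r)$ points in a ball
of radius $r$. Therefore
$$\sum_{\gamma\in\Gamma}\frac1{\|\gamma o\|}<\infty .$$

Fix a compact set $L\subset H$ and a constant $k$. The set of $z\in L$ with
$|\ip{z,\gamma o}|\le k$ has volume $O(1/\|\gamma o\|)$, because the cone from
the origin over it lies in a bounded part of a slab of that width. By the
Borel--Cantelli lemma, for almost every $z$,
\begin{equation}\label{e:bc}
|f_z(\gamma o)|\to\infty\quad\text{as }\gamma\to\infty .
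\end{equation}

For such a $z$, suppose that $f_z$ and $\nabla f_z$ are bounded along a sequence
$x_n$. By \eqref{e:grad}, so is $|z^N|$. Write $x_n=\gamma_ny_n$ with $y_n$ in a
fixed compact set. The three components of $\gamma_n^{-1}z$ at $y_n$ are
bounded, so $\gamma_n^{-1}z$ is bounded in $V$. Then
$f_z(\gamma_no)=-\ip{\gamma_n^{-1}z,o}$ is bounded. By \eqref{e:bc}, the
$\gamma_n$ lie in a finite set.
\end{proof}

By Sard's theorem and \eqref{e:jac}, $f_z$ is a Morse function for almost every
$z$. The value 0 is regular for almost every $z$, since the equators of the
necks sweep out a null set. Call $z$ \emph{generic} if it has these two
properties, satisfies Lemma~\ref{l:ps}, and avoids the boundary of the cone
mentioned in Section~1.1. This is a $\Gamma$-invariant condition.

For generic $z$, the function $f_z$ has finitely many critical points. Let
$w(z)$ be the number with positive value, and let $m(z)$ count these with the
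sign of the Jacobian \eqref{e:jac}. Let $b(z)$ be the number of components of
$$A_z=\{x\in S\mid f_z(x)\le0\}.$$

\begin{lemma}\label{l:count}
For generic $z$, we have $m(z)=1-b(z)$. Moreover, $b(z)=0$ if and only if
$z\in\Omega$.
\end{lemma}

\begin{proof}
The surface $S$ is complete, and $f_z$ satisfies the Palais--Smale condition by
Lemma~\ref{l:ps}. So, up to homotopy, $S$ is obtained from $A_z$ by attaching
one $k$-cell for each critical point of index $k$ with positive value
\cite{Palais}. By \eqref{e:lap} there are no 2-cells. Thus
$$m(z)=\dim H_0(S,A_z)-\dim H_1(S,A_z).$$
Since $S$ is contractible, the right side is $1-b(z)$.

If $z\in\Omega$, then $f_z$ attains a minimum. It is non-negative by
\eqref{e:lap} and non-zero by genericity. If $z\notin\Omega$, then $f_z$ is
unbounded below.
\end{proof}

So the join covers $\Omega$ with multiplicity 1, and covers almost every other
point with multiplicity at most 0. Some of these multiplicities are negative.

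\begin{lemma}\label{l:strict}
There is a non-empty open subset of $H$ in which every generic $z$ has
$b(z)\ge2$.
\end{lemma}

\begin{proof}
Choose $x\in S$ and a unit normal $u$ with $B_u\ne0$. Since $B_u$ is traceless,
$f_u$ has a non-degenerate saddle at $x$ with value 0. Choose coordinates near
$x$ in which $f_u=s^2-t^2$. Let $\alpha$ and $\beta$ be short segments of the
$t$-axis and the $s$-axis, centered at $x$.

Let $z=\epsilon x+\sqrt{1-\epsilon^2}\,u$ with $\epsilon>0$ small. Since
$f_x\ge1$, we have
$$f_z>0\text{ on }\beta,\qquad f_z<0\text{ on }\partial\alpha,\qquad
\max_\alpha f_z<\min_{\partial\beta}f_z .$$
These inequalities persist for nearby $z$.

Suppose that a path in $A_z$ joined the ends of $\alpha$. With $\alpha$, it
would form a loop in the plane $S$ that crosses $\beta$ exactly once. One end of
$\beta$ would then lie in a bounded component of the complement of the loop. The
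value of $f_z$ at that end is positive and exceeds every value on the loop. So
$f_z$ would have a positive interior maximum, contrary to \eqref{e:lap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:surface}]
The group $\Gamma$ need not act properly on $H$, so we integrate against a
weight. Let $F\subset S$ be a bounded Borel fundamental domain. Define $w_F$ and
$m_F$ like $w$ and $m$, counting only critical points in $F$. By the area
formula and Proposition~\ref{p:gb},
$$\int_Hw_F<\infty,\qquad\int_Hm_F=\pi\beta_{q+1}|\chi| .$$
Put $\psi=w_F/w$ where $w>0$, and $\psi=0$ elsewhere. For generic $z$ with
$w(z)>0$,
$$\sum_\gamma\psi(\gamma z)=1,\qquad\sum_\gamma m_F(\gamma z)=m(z).$$
Since $|m_F|\le w_F$, Fubini's theorem applies and gives
$$\int_Hm_F=\sum_\gamma\int_H\psi(\gamma z)m_F(z)\,dz
=\sum_\gamma\int_H\psi(z)m_F(\gamma^{-1}z)\,dz=\int_H\psi m .$$
Almost everywhere on $\Omega$ we have $m=1$, hence $w>0$, and so
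$\int_\Omega\psi=\Vol M$. Lemma~\ref{l:count} now yields the exact formula
\begin{equation}\label{e:defect}
\Vol M=\pi\beta_{q+1}|\chi|+\int_{H\setminus\Omega}\psi\,(b-1),
\end{equation}
in which the integrand is non-negative.

On the open set of Lemma~\ref{l:strict} we have $m\neq0$ almost everywhere,
hence $w>0$. Therefore $\psi>0$ on a subset of positive measure of some
translate of that set. The integral in \eqref{e:defect} is thus positive.
\end{proof}

\subsection{Dimension $p+1$}

Here the necks are timelike geodesics. We will choose $S$ so that half of the
join is embedded, as in \cite{K99}, and dominates the other half.

Passing to a double cover if necessary, we may assume that $M$ is time-oriented.
The \emph{cosmological time} $\tau(z)$ is the supremum of the lengths of
past-directed causal curves from $z$. We use the following description of it
\cite{ABBZ}; see also \cite{Barbot}.

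\begin{theorem}[Andersson, Barbot, B\'eguin, Zeghib]\label{th:abbz}
In an MGHC anti-de Sitter spacetime, the region $\tau<\pi/2$ is foliated by
timelike geodesics of length $\pi/2$ on which $\tau$ is arc length. In this
region $\tau$ is locally $C^{1,1}$, and its level sets are Cauchy hypersurfaces
orthogonal to those geodesics.
\end{theorem}

\begin{proof}[Proof of the inequality in Theorem~\ref{th:half}]
Take $S/\Gamma$ to be the level set $\tau=\pi/4$. This does not change $M$ or
the Euler characteristic. Along any future-directed causal curve, $\tau$
increases by at least the length. So each geodesic of Theorem~\ref{th:abbz}
maximizes the distance from $S$ for a time $\pi/4$ in both directions, and has
no focal point before that time. Wherever $S$ is twice differentiable, its
principal curvatures therefore satisfy $|k_i|\le1$.

Parametrize each neck by arc length $\theta$, so that $\theta=\tau$ on
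$(0,\pi/2)$. With the appropriate sign convention for $k_i$, the Jacobian
\eqref{e:jac} is
$$j(\theta)=\prod_{i=1}^p\Bigl(\cos(\theta-\tfrac\pi4)+k_i\sin(\theta-\tfrac\pi4)\Bigr)
=\prod_{i=1}^p\frac{(1-k_i)\cos\theta+(1+k_i)\sin\theta}{\sqrt2}.$$
The coefficients $1\pm k_i$ are non-negative. Hence
$$|j(-\theta)|\le j(\theta)\qquad(0\le\theta\le\pi/2).$$
Since $p$ is even, $j$ has period $\pi$. Proposition~\ref{p:gb} then gives
$$\tfrac12v_{p,1}\sigma_p|\chi|
=\Bigl|\int_{S/\Gamma}\int_{-\pi/2}^{\pi/2}j\Bigr|
\le2\int_{S/\Gamma}\int_0^{\pi/2}j .$$
By the area formula, the last double integral is the volume of the region
$\tau<\pi/2$. This is at most $\Vol M$.
\end{proof}

\subsection{Equality cases and open cases}

To finish Theorem~\ref{th:half}, let $X_1=\HH^r/\Gamma_1$ and
$X_2=\HH^s/\Gamma_2$ be closed, with $r$ and $s$ positive and even and $r+s=p$.
Let $\Gamma=\Gamma_1\times\Gamma_2$ act on $V=\R^{r,1}\oplus\R^{s,1}$. Consider
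the points
$$z=y_1\cos\theta+y_2\sin\theta,\qquad y_1\in\HH^r,\quad y_2\in\HH^s .$$
Those with $\theta=\pi/4$ form a Cauchy manifold $S$, with
$S/\Gamma=X_1\times X_2$. Those with $0<\theta<\pi/2$ form its polar domain. The
necks are the curves on which only $\theta$ varies. Relative to the product of
the hyperbolic volumes, the Jacobian is $\cos^r\theta\sin^s\theta$, which is
even in $\theta$. So the signed volume of the join is exactly $2\Vol M$, and
equality holds. \qed

These examples show that Conjecture~\ref{c:mt} cannot follow from the
Gauss--Bonnet theorem alone when $p\ge4$. The argument of Section~2.1 breaks
down there because a height function can have critical points of index 2 with
positive value, and these can give the join positive multiplicity outside
$\Omega$. The optimal Euler characteristic bound remains open when $p\ge4$ and
$q\ge2$.

\section{Bending}

In this section only indices 0 and 1 occur, and we can match them directly.

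The hypersurfaces in $X$ lift to a locally finite family of disjoint hyperplanes
in $\HH^p$, called \emph{walls}. They cut $\HH^p$ into closed convex
\emph{pieces}. A \emph{bending} of $X$ is a continuous equivariant map
$\HH^p\to H$ that embeds each piece isometrically and totally geodesically, and
satisfies
$$\ip{n,n'}\le-1$$
at each wall. Here $n$ and $n'$ are the unit normals to the wall that point into
the two adjacent pieces; they are constant vectors in $V$. The bending angle is
$\operatorname{arccosh}(-\ip{n,n'})$, and it vanishes only when $n'=-n$.

The vectors $n$ and $-n'$ can be joined by a path of spacelike unit normals to
the wall. Hence the projection in Section~1.1 sends the two sides of the wall to
opposite sides of its image, and is still a local homeomorphism. So the image
$S$ of the bending is a closed copy of $\R^p$, and the remarks there about
$\Omega$ and the growth of $f_z$ still apply.

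\medskip\noindent\emph{Sinks and saddles.}
Call the pieces and walls \emph{cells}. Their incidence graph is a tree $T$. Fix
$z\in H$ that is not orthogonal to any of the normals $n$. Call a cell
\emph{positive} if the infimum of $f_z$ on it is positive.

Along geodesics in a cell, $f_z''=f_z$. It follows that $f_z$ has a unique
minimum on each positive cell. Indeed, $f_z$ is strictly convex there. If the
infimum were not attained, $f_z$ would be bounded on a geodesic ray in the cell,
and would then tend to 0 along it.

Let $n$ point from a wall $W$ into a piece $P$. Orient the corresponding edge of
$T$ as $W\to P$ if $\ip{z,n}>0$, so that $f_z$ decreases into $P$. Otherwise
orient it as $P\to W$. Every point of $P$ has the form $y\cosh r+n\sinh r$ with
$y\in W$ and $r\ge0$. So if $P\to W$ and $W$ is positive, the minimum of $f_z$
on $P$ lies on $W$. Since $W\subset P$ and the walls are disjoint, we obtain two
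facts:
\begin{enumerate}
\item If the head of an arrow is positive, then so is its tail.
\item A positive piece has at most one outgoing arrow. It has none exactly when
its minimum is interior.
\end{enumerate}

A \emph{sink} is a positive cell with no outgoing arrow. A \emph{saddle} is a
positive wall with two outgoing arrows. Let $E_0$ and $E_1$ be the sets of pairs
$(C,z)$ in which $C$ is a sink, respectively a saddle, for $z$. Each is a
countable disjoint union of open subsets of $H$ and carries their volume. The
group $\Gamma$ acts freely and properly on both, because the minimum point of
$f_z$ on $C$ is a continuous equivariant map to $S$.

\begin{lemma}\label{l:signed}
Both $E_0/\Gamma$ and $E_1/\Gamma$ have finite volume, and
$$\Vol(E_0/\Gamma)-\Vol(E_1/\Gamma)=v_{p,q}\Vol X .$$
\end{lemma}

\begin{proof}
A piece $P$ is a sink exactly when $z=ax+u$ with $x$ interior to $P$, $u\perp P$
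and $a>0$. As in \eqref{e:fuchsian}, these pairs contribute $v_{p,q}\Vol X$.

A wall $W$ is positive exactly when $z=ax+u$ with $x\in W$, $u\perp W$ and
$a>0$. It is a sink if $t=\ip{u,n}$ and $t'=\ip{u,n'}$ are both negative, and a
saddle if both are positive. The isometry $ax+u\mapsto ax-u$ exchanges the two
cases, so their contributions are equal.

It remains to check that they are finite. They are empty if $n'=-n$. Otherwise
put $c=-\ip{n,n'}>1$. When $tt'>0$, the component of $u$ in the plane of $n$ and
$n'$ has square
$$-\frac{t^2+2ctt'+t'^2}{c^2-1}\le-\frac{t^2+t'^2}{c^2-1}.$$
The rest of $u$ lies in a negative definite space, and $\ip{u,u}=a^2-1>-1$. So
$u$ is bounded. There are finitely many orbits of walls, and each wall is
compact modulo its stabilizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bend}]
For each $z$ we define a set of \emph{targets} in $T$. If some cells are not
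positive, they are the targets. Otherwise $f_z>0$ on $S$, so that $z\in\Omega$
apart from a null set. Then $f_z$ attains its minimum, and hence has a sink. In
this case we choose one sink, the \emph{root}, as the only target. The choice
can be made measurable and equivariant because $\Gamma$ acts freely and properly
on $\Omega$. The set of roots modulo $\Gamma$ has volume at most $\Vol M$.

Let $C$ be a sink that is not a root. Choose a shortest path in $T$ from $C$ to
the set of targets. We make this choice measurably on a fundamental domain in
$E_0$ and extend it equivariantly.

The path starts by running against an arrow. It cannot do so all the way, since
by fact~1 its last vertex would then be positive with an outgoing arrow, and so
would not be a target. Let $W$ be the first vertex at which the path leaves
along an arrow. Then $W$ is positive and has two outgoing arrows. By fact~2 it
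is a wall, hence a saddle.

For fixed $z$, the map $C\mapsto W$ is injective. The path reaches $W$ from the
neighbor that is farther from the targets, and this neighbor is determined by
$W$. Each vertex strictly between $C$ and $W$ has exactly one outgoing arrow: a
piece by fact~2, and a wall because its other edge is incoming. So $C$ is
recovered by following the arrows from that neighbor.

The map $(C,z)\mapsto(W,z)$ is equivariant, and it preserves volume because it
fixes $z$. Its image avoids the set $D\subset E_1$ of saddles with no positive
neighbor. Therefore
$$\Vol(E_0/\Gamma)\le\Vol M+\Vol(E_1/\Gamma)-\Vol(D/\Gamma),$$
and Lemma~\ref{l:signed} gives
$$\Vol M\ge v_{p,q}\Vol X+\Vol(D/\Gamma).$$

If all angles vanish, then $S$ is totally geodesic and equality holds by
\eqref{e:fuchsian}. Otherwise take a wall $W$ with $n'\ne-n$. The vector
$-(n+n')$ is timelike; let $u_0$ be its normalization. Then $\ip{u_0,n}$ and
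$\ip{u_0,n'}$ are positive. Fix $x\in W$ and a small $r>0$. The function
$f_{u_0}$ is negative at $x\cosh r+n\sinh r$ and at $x\cosh r+n'\sinh r$, which
lie in the two adjacent pieces.

These strict inequalities persist at $z=ax+u_0\sqrt{1-a^2}$ for small $a>0$,
where $W$ is positive. They also persist in a neighborhood of that point. So $D$
contains a non-empty open set, and the inequality is strict.
\end{proof}

\section{Acknowledgements}

The use of a join of spacelike and timelike manifolds, and its comparison with a
topological integral, are due to Kuperberg \cite{K99,K08}. Reading a curvature
integral as a count of critical points of height functions goes back to Chern
and Lashof \cite{CL}. For $(p,q)=(2,1)$, volumes were computed by the normal
flow from the convex core in \cite{BST}. The weighting in Section~2.1 and the
matching in Section~3 are instances of the mass transport principle \cite{BLPS}.

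\end{document}
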